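\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\LARGE Core-independent instability of holographic hybrid stars\\[2mm] with slow or rapid phase conversion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study hybrid stars whose envelope is the holographic instanton gas, $p=a\mu(\mu-\mu_c)$. Earlier numerical work found no stable color superconducting (CSC) core for one parameter set, using a criterion that presupposes rapid phase conversion. We prove that a growing radial mode exists whenever the transition point $\mu_t$ and the core compactness $u_b$ satisfy $\mu_t(1-2u_b)^{3/4}\ge5\mu_c$. This holds for any core equation of state and for both slow and rapid conversion. Together with analytic bounds on the holographic phases, it excludes CSC cores for every $N_c\ge2$. It also excludes the Reissner--Nordstr\"om core that had been proposed as a way out. In the other direction, we prove that slow conversion does allow stable hybrid stars whose transition lies beyond the center of the heaviest nuclear star, a case left open in a recent survey.
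\end{abstract}

\section{Introduction}

Gauge/gravity duality \cite{Mal} gives access to cold, dense, strongly coupled matter, where lattice simulations are obstructed by the sign problem. The bottom-up superconductor of Refs.~\cite{HS} has been placed on the confining AdS soliton \cite{NRT} and adapted to color superconductivity (CSC) \cite{CSC,G19}. In the same model, nuclear matter is described as an instanton gas that appears at the chemical potential $\mu_c=0.17$ \cite{G21}.

Ghoroku, Kashiwa, Nakano, Tachibana and Toyoda \cite{G23} joined these two phases for $N_c=3$ and one value of the diquark mass. They located the transition at $\mu_t\simeq5.6$ and integrated the Tolman--Oppenheimer--Volkoff (TOV) equations numerically. The mass--radius criterion of Ref.~\cite{BTM} then showed no stable hybrid star on their curve. They suggested that a deconfined Reissner--Nordstr\"om (RN) core, which appears at smaller $\mu_t$, might be stable.

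The mass--radius criterion applies when matter converts rapidly at the interface. When the conversion is slow, many stars rejected by it are stable \cite{HZS,PFL,LMR}. A recent survey of such stars \cite{MOLR} is restricted to transitions below the central pressure of the heaviest nuclear star, and notes that later transitions have not been studied. The holographic star belongs to this unexplored case, since pure nuclear stars are stable only for central $\mu\lesssim0.4$ \cite{G21,G23}. Instability at large central redshift has been proved for gaseous stars \cite{HLR} and for self-bound stars \cite{HX}. Those theorems concern one smooth equation of state (EoS) with prescribed high-density behavior, and their thresholds are not explicit.

Here we treat the problem analytically. We consider static fluid stars with a regular center, $p\ge0$, and an energy density $\epsilon$ that does not increase outward. Let $u_b=m(r_b)/r_b$ be the compactness of the core. Our main result is that a star with an instanton gas envelope has a growing radial mode if
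\begin{equation}
\mu_t\,(1-2u_b)^{3/4}\ \ge\ 5\mu_c ,
\label{main}
\end{equation}
whatever the core is made of, and for both slow and rapid conversion. As in Refs.~\cite{HLR,HX}, the instability is detected by a localized trial displacement. Ours vanishes in the core, and we control it with explicit constants for all admissible data at the interface. We also prove a partial converse, which settles the existence of stable stars in the case left open in Ref.~\cite{MOLR}.

In Sec.~2 we recall the model and derive two bounds on the CSC phase. In Sec.~3 we prove (\ref{main}), apply it to the holographic cores, and prove the converse. Section~4 is a summary. The compactness bounds that we need are proved in the Appendix.

\section{The Holographic Model}

We use the six-dimensional model and the normalization of Ref.~\cite{G23}, at zero temperature. The bulk radial coordinate is called $\rho$. The AdS soliton has $f=1-\rho^{-5}$ with $\rho\ge1$, and pressures are measured from this vacuum. In every phase $\epsilon=\mu\,dp/d\mu-p$.

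\subsection{Nuclear matter phase}

The EoS of the instanton gas is \cite{G21,G23}
\begin{equation}
p=a\mu(\mu-\mu_c),\qquad \epsilon=a\mu^2,\qquad c_s^2=1-\frac{\mu_c}{2\mu},\qquad \mu\ge\mu_c .
\label{eos}
\end{equation}
The fitted values are $a=0.13$ and $\mu_c=0.17$. The proof of (\ref{main}) holds for all $a,\mu_c>0$.

\subsection{CSC phase}

The probe consists of a potential $\phi$ and a scalar $\psi$ of charge $q=2/N_c$ and mass $m_\psi$. Ref.~\cite{G23} takes $m_\psi^2=-4$, and we allow $-25/4<m_\psi^2\le0$. With $\alpha=\rho^4f$, the equations of motion are
\begin{equation}
(\alpha\phi')'=2q^2\rho^2\psi^2\phi,\qquad
(\rho^2\alpha\psi')'+(q^2\rho^2\phi^2-m_\psi^2\rho^4)\psi=0 .
\label{probe}
\end{equation}
The fields are regular at $\rho=1$. At infinity $\phi=\mu-\bar d/\rho^3+\cdots$ and $\psi=O(\rho^{-\Delta})$, where $\Delta=\frac52+(\frac{25}4+m_\psi^2)^{1/2}$.

\subsubsection{On-shell action and EoS}

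All integrals in this section run over $1\le\rho<\infty$. The on-shell action gives $p=\frac12\int\alpha\phi'^2$ \cite{G23}, and the charge density is $dp/d\mu=3\bar d$. Multiplying the two equations (\ref{probe}) by $\phi$ and $\psi$ and integrating, we get
\begin{equation}
\epsilon=p+2U,\qquad
U\equiv\int q^2\rho^2\phi^2\psi^2=\int\left(\rho^2\alpha\psi'^2+m_\psi^2\rho^4\psi^2\right).
\label{virial}
\end{equation}

A further relation follows from an identity of Pohozaev type. By (\ref{probe}), the function
\[
{\cal H}=\tfrac12\alpha\phi'^2-\rho^2\alpha\psi'^2-q^2\rho^2\phi^2\psi^2+m_\psi^2\rho^4\psi^2
\]
has the derivative
\[
{\cal H}'=-\tfrac12\alpha'\phi'^2+(\rho^2\alpha)'\psi'^2-2q^2\rho\phi^2\psi^2+4m_\psi^2\rho^3\psi^2 .
\]
We choose the multiplier
\begin{equation}
k=3\alpha\int_\rho^\infty\frac{d\rho}{\alpha}
=\rho\Bigl(1-\sum_{n\ge1}\frac{15\,\rho^{-5n}}{(5n-2)(5n+3)}\Bigr),
\label{mult}
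\end{equation}
which satisfies $k'-k\alpha'/\alpha=-3$ and $k(1)=0$. Since $\Delta>5/2$, $k{\cal H}$ also vanishes at infinity. Combining $\int(k{\cal H})'=0$ with (\ref{virial}) gives
\begin{align}
2U-3p={}&2\int\Bigl(1-\frac k\rho\Bigr)\rho^2\alpha\psi'^2
+\int\Bigl(k'+\frac{2k}\rho-3\Bigr)q^2\rho^2\phi^2\psi^2\nonumber\\
&-m_\psi^2\int\Bigl(k'+\frac{4k}\rho-5\Bigr)\rho^4\psi^2 .
\end{align}
By (\ref{mult}), each of the three brackets is a series in $\rho^{-5}$ with non-negative coefficients. Hence every CSC solution obeys
\begin{equation}
\epsilon\ge4p .
\label{soft}
\end{equation}

\subsubsection{Lower bound on the transition point}

The first of Eqs.~(\ref{probe}) shows that $|\phi|$ is non-decreasing, so $U\le q^2\mu^2\int\rho^2\psi^2$. We bound $U$ from below in the usual manner of Hardy's inequality. For a smooth bounded $w(\rho)$, expand $\int\rho^2\alpha(\psi'+w\psi/\rho)^2\ge0$ and integrate the cross term by parts. This yields
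\begin{equation}
U\ge\int\Lambda\rho^2\psi^2,\qquad
\Lambda=\rho^2\left[5w+m_\psi^2-f(w^2-\rho w')\right].
\end{equation}
A condensate therefore requires $q^2\mu^2\ge\inf\Lambda$.

For $m_\psi^2\ge-4$, the choice $w=3$ gives $\Lambda\ge2\rho^2+9\rho^{-3}>7.15$. For any allowed mass, the choice $w=\frac52-\frac45\rho^{-2}$ gives $\Lambda\ge1.6-0.64\rho^{-2}+1.29\rho^{-3}>1.57$. Thus the transition to the CSC phase satisfies
\begin{equation}
q\mu_t>\frac83\quad(m_\psi^2\ge-4),\qquad\qquad
q\mu_t>\frac54\quad\Bigl(m_\psi^2>-\frac{25}4\Bigr).
\label{onset}
\end{equation}
For comparison, the numerical onset for $m_\psi^2=-4$ is at $q\mu\simeq3.0$ \cite{G19}.

\subsection{Deconfined phase}

With the backreaction of the gauge field included, the deconfined phase is the RN black hole \cite{G19}. Its pressure is $\rho_+^5+\frac38\mu^2\rho_+^3-1$, and at zero temperature its horizon lies at $\rho_+=3\mu/\sqrt{40}$. Therefore
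\begin{equation}
p=\frac83\Bigl(\frac{3\mu}{\sqrt{40}}\Bigr)^5-1,\qquad \epsilon=4p+5 ,
\end{equation}
and (\ref{soft}) holds here too.

We compare this with the nuclear branch (\ref{eos}) at the fitted parameters. The RN pressure is negative for $\mu\le1.73$. For $1.73\le\mu\le1.83$ it is below $0.32$, while the nuclear pressure is above $0.35$. The transition to the RN phase thus has
\begin{equation}
\mu_t>1.83 .
\label{rn}
\end{equation}

\section{Compact Star with a Quark Core}

\subsection{TOV solutions}

We set $G=c=1$ and use variables of Bondi's type \cite{Bondi},
\begin{equation}
u=\frac mr,\quad E=4\pi r^2\epsilon,\quad P=4\pi r^2p,\quad Y=\sqrt{1-2u}.
\end{equation}
We also write $F=E+P$, $D=u+P$ and $V=3u-E$. A dot denotes $d/dt=(r-2m)\,d/dr$, so $t$ is a radial variable. The TOV equations become
\begin{equation}
\dot u=(E-u)Y^2,\qquad \dot P=2PY^2-FD,\qquad \dot\mu=-D\mu .
\label{tov}
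\end{equation}
Because the density does not increase outward, $V\ge0$. The Appendix shows that everywhere in the star
\begin{equation}
3u+P\le1+Y,\qquad Y\ge\frac13 ,
\label{buch}
\end{equation}
and that
\begin{equation}
Y_b\ge\frac35\qquad\mbox{if $\epsilon\ge4p$ throughout the core.}
\label{bondi}
\end{equation}
The subscript $b$ denotes a value on the outer side of the interface $r=r_b$.

In the envelope $r_b\le r\le R$, put $\theta=\mu_c/\mu$, so that $\theta=1$ at the surface. Then $P=(1-\theta)E$, $F=(2-\theta)E$, and
\begin{equation}
\dot\theta=D\theta,\qquad \dot E=2E(1-3u-P),\qquad \dot F=2F(1-F-V)-\theta ED .
\label{env}
\end{equation}
We also introduce
\begin{equation}
\ell=-\ln Y,\qquad I=\ln\frac\theta Y,\qquad\mbox{with}\qquad \dot\ell=E-u,\qquad \dot I=F .
\end{equation}
The variable $I$ increases outward and is positive at the surface.

We need two bounds on $F$ in the envelope. From (\ref{buch}) and $F\le6u$ we have $F\le\min(1+Y,\,3-3Y^2)\le5/3$. Since $dF/dI\le2(1-F)$, it follows that
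\begin{equation}
F\le1+\frac23\,e^{-2(I-I_b)} .
\label{F1}
\end{equation}

For the second bound we use $\dot V=-Y^2V+2ED$. Inserting $3u=E+V$ and using $0\le P\le E$ gives $\dot V\ge\frac23F^2-V+\frac23FV$. Together with (\ref{env}),
\[
\frac d{dt}(F-2V)\le(F+V)\Bigl(2-\frac{10}3F\Bigr).
\]
So $F-2V$ cannot increase while it exceeds $3/5$. If $F_b\le3/5$, we therefore have $V\ge\frac12(F-\frac35)$ throughout, and then $\dot F\le0$ whenever $F\ge13/15$. Hence
\begin{equation}
F\le\frac{13}{15}\qquad\mbox{if}\quad F_b\le\frac35 .
\label{F2}
\end{equation}

\subsection{Radial perturbations}

Let $g_{00}=-e^{2\nu}$, let $\xi$ be the radial displacement, and put $\zeta=r^2e^{-\nu}\xi$. From now on a prime is $d/dr$. The lowest squared frequency $\omega_0^2$ is the minimum of ${\cal Q}[\zeta]/\int W\zeta^2dr$, where \cite{Ch,BTM,MTW}
\begin{gather}
{\cal Q}[\zeta]=\int(\Pi\zeta'^2-Q\zeta^2)\,dr,\qquad
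W=\frac{(\epsilon+p)e^\nu}{r^2Y^3},\qquad
\Pi=\frac{(\epsilon+p)c_s^2e^{3\nu}}{r^2Y},\nonumber\\
Q=\frac{(\epsilon+p)e^{3\nu}}{r^4Y}\Bigl(\frac{D^2}{Y^4}+\frac{4D-2P}{Y^2}\Bigr).
\end{gather}
The Lagrangian pressure change is $\Delta p=-(\epsilon+p)c_s^2\,\xi\,\zeta'/\zeta$, and it vanishes at the surface for a mode.

For slow conversion, $\xi$ and $\Delta p$ are continuous at the interface. For rapid conversion, $\xi-\Delta p/p'$ and $\Delta p$ are continuous \cite{HZS,PFL}. In the latter case $\zeta$ may jump, and ${\cal Q}$ acquires a term proportional to the square of the jump. A continuous $\zeta$ that vanishes for $r\le r_b$ is admissible in both cases, and its ${\cal Q}$ involves the envelope only. If such a $\zeta$ has ${\cal Q}<0$, the star has a growing mode.

Within one phase, the zero-frequency equation $(\Pi\zeta')'+Q\zeta=0$ is the linearized TOV system for the Eulerian changes $\delta m=-F\xi$ and $\delta\ln\mu$:
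\begin{equation}
\frac{d\,\delta m}{dt}=\sigma(r-2m)\,\delta\ln\mu,\qquad
\frac{d\,\delta\ln\mu}{dt}=-F\,\delta\ln\mu-\frac{1+2P}{r-2m}\,\delta m ,
\end{equation}
where $\sigma=F/c_s^2$. In terms of $\chi=1+(r-2m)\,\delta\ln\mu/\delta m$, this reads
\begin{gather}
\dot\chi=(1-2E-F)(\chi-1)-(1+2P)-\sigma(\chi-1)^2,\label{ric}\\
\dot\zeta/\zeta=\sigma(\chi-1)+D/c_s^2 .\label{zeta}
\end{gather}
For the instanton gas $\sigma=2E$. With $X=E(\chi-\theta)$, Eqs.~(\ref{env}) and (\ref{ric}) give
\begin{align}
\dot\chi&=\chi-2-2E\chi^2+\theta E(1+\chi),\label{chi}\\
\dot X&=X(3-6u-3E+P-2X)-F-\theta uE .\label{X}
\end{align}
At the surface, (\ref{zeta}) becomes $\dot\zeta/\zeta=2(X+u)$.

\subsection{Instability of the hybrid star}

Suppose that (\ref{main}) holds, which is the same as
\begin{equation}
-I_b-\frac12\ell_b\ge\ln5 ,
\label{hyp}
\end{equation}
and suppose that ${\cal Q}\ge0$ for all $\zeta$ vanishing in the core. We derive a contradiction in three steps, working from the surface inward.

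Take the zero-frequency solution with $\zeta(r_b)=0$ and $\zeta'(r_b)=1$. It has no zero in $(r_b,R]$. Otherwise, cutting it off at that zero would give a minimizer of ${\cal Q}$ that has a corner or violates the surface condition. Moreover $\zeta'(R)\ge0$, since ${\cal Q}[\zeta]=\Pi\zeta\zeta'|_R$. Thus $\chi$ starts from $+\infty$ at $r_b$, is finite on $(r_b,R]$, and $X+u\ge0$ at the surface.

\paragraph{(i) $X>0$ wherever $I<0$.}
At $X+u=0$, Eqs.~(\ref{tov}) and (\ref{X}) give $\dot X+\dot u=-(4u-6u^2+P)<0$. Since $X+u\ge0$ at the surface, we have $X\ge-u$ in the whole envelope. At $X=0$ we have $\dot X<0$. So if $X\le0$ at some point, then $-u\le X\le0$ from that point to the surface.

On this interval $\Phi=I+\frac12\ln(1+2X)$ satisfies
\begin{equation}
(1+2X)\dot\Phi=X(3-6u-2X+2P)-\theta E(X+u)\le0 .
\end{equation}
At the surface $\Phi\ge-\ln Y+\frac12\ln(1-2u)=0$. Hence $I\ge\Phi\ge0$ at the point in question.

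\paragraph{(ii) $\chi>2$ in the inner part of the envelope.}
Put $g=X/F=(\chi-\theta)/(2-\theta)$, so that $\chi\le2$ means $g\le1$. Equations (\ref{env}) and (\ref{X}) give
\begin{equation}
-\frac{dg}{dI}=2g^2+\Bigl[\frac1F+\frac{\theta u}{(2-\theta)F}\Bigr](1-g)+\frac{\theta(5-2\theta)}{(2-\theta)^2}\,g .
\end{equation}
Thus $g$ decreases while $0\le g\le1$. Since $u\ge E/3$, in this range $-dg/dI\ge2g^2+A(1-g)+Bg$ for any constants with
\begin{equation}
A\le\frac1F+\frac{\theta}{3(2-\theta)^2},\qquad B\le\frac{\theta(5-2\theta)}{(2-\theta)^2}.
\end{equation}
Both right-hand sides increase with $\theta$. So $g$ falls from $1$ to $0$ within an $I$-interval of length
\begin{equation}
\tau=\int_0^1\frac{dg}{2g^2+A(1-g)+Bg}=\frac2\kappa\arctan\frac\kappa{A+B},\qquad
\kappa^2=8A-(A-B)^2 .
\end{equation}

We apply this on $-b\le I\le0$, with $b$ chosen as in the table. There $\theta=Ye^I\ge e^{-b}/3$ by (\ref{buch}).
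\begin{center}
\begin{tabular}{c|cccccc}
 & $b$ & $\theta\ge$ & $F\le$ & $A$ & $B$ & $\tau$\\ \hline
$F_b\le3/5$ & $0.781$ & $3/20$ & $13/15$ & $7/6$ & $1/5$ & $0.7799\ldots$\\
$F_b>3/5$ & $0.97$ & $1/8$ & $6/5$ & $5/6$ & $1/6$ & $0.9537\ldots$
\end{tabular}
\end{center}
The bound on $F$ in the first row is (\ref{F2}). In the second row it follows from (\ref{F1}), because (\ref{hyp}) gives $I-I_b\ge\ln5-0.97$.

In both rows $\tau<b$. If $g\le1$ at some $I\le-b$, then $g$ would reach zero at a negative $I$, contrary to (i). Therefore $\chi>2$ for $I_b<I\le-b$.

\paragraph{(iii) This inner part is short.}
On it, $\eta=1/\chi$ lies in $[0,\frac12]$. By (\ref{chi}),
\begin{equation}
\dot\eta=2E-\eta(1-2\eta)-\theta E\eta(1+\eta)\ \ge\ F+\frac{\theta E}4-\frac18 .
\label{eta}
\end{equation}
Define
\begin{equation}
H_1=I+\frac\ell2+\frac{1-16E}{12},\qquad H_2=I+\frac\ell2-\frac{\ln(16E)}{12}.
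\end{equation}
These agree at $E=1/16$. For $E\le1/16$, using $P\le E$, we find
\begin{equation}
\dot H_1=-\frac76E+P\Bigl(1+\frac83E\Bigr)+u\Bigl(8E-\frac12\Bigr)\le0 .
\end{equation}
For every $E$, Eq.~(\ref{eta}) gives
\begin{equation}
\dot H_2-\frac43\dot\eta=F+\frac E2+\frac P6-\frac16-\frac43\dot\eta\le-\frac{\theta E}6\le0 .
\end{equation}

We use $H_1$ up to the first point with $E\ge1/16$, and $H_2-\frac43\eta$ from there to $I=-b$. The net increase of $\frac43\eta$ is at most $\frac23$. At the end point
\[
I-H_2=\frac1{12}\ln(16EY^6)\le\frac1{12}\ln\frac{81}{32},
\]
because $EY^6\le3u(1-2u)^3\le81/512$. If $E$ never reaches $1/16$, we simply use $I\le H_1$, which gives a stronger bound. In all cases
\begin{equation}
-I_b-\frac12\ell_b\le b+\frac23+\frac1{12}\ln\frac{81}{32}+h_b ,
\label{final}
\end{equation}
where $h_b=(1-16E_b)/12$ if $E_b\le1/16$, and $h_b=-\frac1{12}\ln(16E_b)$ otherwise.

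In the first row of the table $h_b\le1/12$, and the right-hand side of (\ref{final}) is below $1.6085$. In the second row $E_b\ge F_b/2>3/10$, so $h_b<-\frac1{12}\ln4.8$ and the right-hand side is below $1.584$. Both values are smaller than $\ln5=1.6094\ldots$, which contradicts (\ref{hyp}).

We have proved that {\it under condition {\rm(\ref{main})} there is a displacement of negative energy that vanishes in the core. The star then has a growing radial mode, for both slow and rapid conversion.}

\subsection{CSC and deconfined cores}

Inserting (\ref{buch}) and (\ref{bondi}) into (\ref{main}), and noting that $5\cdot3^{3/2}<26$ and $5\,(5/3)^{3/2}<10.76$, we find instability for
\begin{align}
\mu_t&\ge26\,\mu_c&&\mbox{with any core},\label{any}\\
\mu_t&\ge10.76\,\mu_c&&\mbox{with any core obeying }\epsilon\ge4p .\label{sub}
\end{align}
The transition point of Ref.~\cite{G23} has $\mu_t/\mu_c\simeq33$. By (\ref{any}), no change of the core EoS at this $\mu_t$ can stabilize that star, even an acausal one.

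Both holographic quark phases obey (\ref{soft}), which says that $p/\mu^5$ does not decrease with $\mu$. The nuclear $p/\mu^5$ decreases for $\mu>4\mu_c/3$. So in the range (\ref{sub}) the nuclear phase does not reappear inside the core, and (\ref{sub}) applies.

Combining it with (\ref{onset}), {\it every star with a CSC core is unstable if}
\begin{equation}
q\mu_c\le0.247\quad(-4\le m_\psi^2\le0),\qquad\quad
q\mu_c\le0.116\quad\Bigl(-\frac{25}4<m_\psi^2\le0\Bigr).
\end{equation}
For $\mu_c=0.17$ and $q=2/N_c$, the first condition covers all $N_c\ge2$ and the second covers all $N_c\ge3$. No numerical solution of (\ref{probe}) enters this conclusion.

Finally, $10.76\times0.17<1.83$. By (\ref{rn}), {\it every star with an RN core is unstable as well.}

\subsection{Stable stars beyond the maximum mass}

One might expect instability as soon as $\mu_t$ exceeds the central value $\mu_{\max}$ of the heaviest nuclear star. We now show that this is false for slow conversion. In this subsection the nuclear EoS may be any $C^2$ function with $p(\mu_c)=0$ and with $dp/d\mu>0$, $d^2p/d\mu^2>0$ for $\mu\ge\mu_c$.

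For a single-phase star, or one with a slow interface, $\omega_0^2>0$ holds if and only if the regular zero-frequency solution satisfies
\begin{equation}
\zeta>0\ \mbox{ on }(0,R],\qquad \zeta'(R)>0 .
\label{strict}
\end{equation}
Necessity follows by cutting off $\zeta$ as in Sec.~3.3. Sufficiency follows from the identity ${\cal Q}[j\zeta]=\int\Pi\zeta^2j'^2dr+\Pi\zeta\zeta'j^2|_R$ for a function $j(r)$. We call such a star strictly stable.

Choose a strictly stable nuclear star, with central chemical potential $\mu_0$. Choose also a strictly stable self-bound star with the EoS $p=s(\epsilon-\epsilon_*)$, $0<s\le1$, and call its compactness $C$. Such stars exist for small $C$, since their $\zeta$ is then close to $r^3$. Set
\begin{equation}
\mu_t=\frac{\mu_0}{\sqrt{1-2C}},\qquad p_t=p(\mu_t).
\label{conv}
\end{equation}
We give the core the constant-sound-speed EoS $\epsilon=\epsilon_*+(p-p_t)/s$ \cite{AHP}, and let $\epsilon_*\to\infty$ with the central $(p-p_t)/\epsilon_*$ fixed at its value in the self-bound star.

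After the rescaling $r\to\epsilon_*^{1/2}r$, the core converges to the self-bound star. So $r_b$ is of order $\epsilon_*^{-1/2}$ and $u_b\to C$. Also $\zeta>0$ in the core, and $r_b\zeta'/\zeta$ has a positive limit on the inner side of the interface. Continuity of $\Delta p/\xi$ makes $r_b\zeta'/\zeta$ of order $\epsilon_*$ on the outer side. By (\ref{zeta}), $y=1/(\chi-1)$ then starts from a positive value of order $r_b^4$.

Now consider $r_b\le r\le r_1$, with $r_1$ small and fixed. Since $\mu\le\mu_t$, the quantities $E$, $P$ and $\sigma$ are $O(r^2)$, uniformly in $\epsilon_*$. Hence $u\le u_br_b/r+O(r^2)$, and $Y$ is bounded away from zero. Equations (\ref{tov}) and (\ref{ric}) give
\begin{equation}
\frac d{dt}\ln(\mu Y)=-F,\qquad \dot y=\sigma-(1-2E-F)y+(1+2P)y^2 .
\end{equation}
We have $\dot y>0$ at $y=0$, and $\dot y\le\sigma$ for $0\le y\le\frac12$. Therefore, uniformly in $\epsilon_*$,
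\begin{equation}
\mu Y=\mu_tY_b\,[1+O(r^2)],\qquad m=O(r_b+r^3),\qquad 0<y\le O(r^2).
\end{equation}
In particular, $\zeta$ keeps increasing on this interval.

By these bounds, any sequence $\epsilon_*\to\infty$ has a subsequence along which $(m,\mu,y)$ converges locally uniformly on $(0,r_1]$. The limit solves the same equations, with $m=O(r^3)$, $\mu\to\mu_0$ and $y=O(r^2)$ at the center. The limiting background is thus the chosen nuclear star. The limiting $y$ is that of its regular perturbation, because two distinct small solutions would differ by a term growing like $1/r$ toward the center.

From $r_1$ to the surface the equations are regular, and $\mu$ crosses $\mu_c$ with nonzero slope. By continuous dependence, (\ref{strict}) holds for the hybrid star when $\epsilon_*$ is large.

We conclude that {\it for a sufficiently large density jump, the hybrid star with the transition point {\rm(\ref{conv})} is strictly stable under slow conversion.} Taking $\mu_0$ close to the end $\mu_{\max}$ of the stable nuclear branch gives $\mu_t>\mu_{\max}$, with a causal core.

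The same proof applies to an incompressible core of any compactness $C<4/9$. In that case $\zeta=0$ in the core and $y$ starts from zero. Stable stars then exist with $\mu_t$ arbitrarily close to $3\mu_{\max}$.

\section{Summary and Discussions}

We have shown that a hybrid star with an instanton gas envelope is radially unstable when $\mu_t(1-2u_b)^{3/4}\ge5\mu_c$. The envelope alone causes the instability, so neither the core EoS nor slow conversion can remove it. This extends the numerical finding of Ref.~\cite{G23} to a proof for all $N_c\ge2$ and a range of diquark masses, and it rules out the RN core suggested there. We have also shown that slow conversion does stabilize some stars whose transition lies beyond the nuclear maximum mass.

We close with three comments on the scope of these results.

(I) The constants are not claimed to be optimal. If we accept the published numerical value $\mu_{\max}\simeq0.4$, Sec.~3.5 gives stable stars up to $\mu_t\simeq7\mu_c$. The best constant in (\ref{any}) then lies between about $7$ and $26$, and the compactness factor in (\ref{main}) cannot be dropped.

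(II) The radius $r_b$ need not be a true interface. The proof only requires (\ref{eos}) to hold from $r_b$ to the surface. It therefore covers any crossover, mixed phase or sequence of transitions that leaves (\ref{eos}) unchanged below $26\mu_c$. It does not cover changes to the low-density EoS, such as baryon interactions or the tails of the $\tanh$ interpolation in Ref.~\cite{G23}.

(III) As in Ref.~\cite{G23}, we treat the fit (\ref{eos}) as exact. In the comparison with the RN phase, the nuclear branch is kept in the probe approximation. Our analysis is linear and concerns the slow and rapid limits of conversion. Within this setting, a stable CSC core with $m_\psi^2=-4$ requires $q\mu_c>0.247$, more than twice the value $0.113$ of the present model.

\appendix
\section{Bounds on the compactness}

The variables $u$ and $P$ are continuous across density jumps, so the following arguments apply to stars with any number of phases.

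\subsection{General core}

Equation (\ref{buch}) is Buchdahl's inequality \cite{Buch,Bondi}. To prove it, put $\beta=(3u+P-1)/Y$. Equations (\ref{tov}) give
\[
\dot\beta=Y(1-\beta^2)-2YV\le Y(1-\beta^2).
\]
Since $\beta=-1$ at the center, $\beta\le1$ everywhere. With $P\ge0$ this implies $Y\ge1/3$.

\subsection{Core with $\epsilon\ge4p$}

Compactness bounds under a limit on $p/\epsilon$ go back to Bondi \cite{Bondi}; see also Ref.~\cite{Hein}. We prove the version (\ref{bondi}) directly. In such a core $4P\le E\le3u$, so
\begin{equation}
P\le\frac34u,\qquad \dot P\le P(2-9u-5P),\qquad \dot u\ge(4P-u)(1-2u).
\end{equation}

We first show that $P\le0.09$. Define $\bar P(u)=0.9u(1-2.5u)$ for $u\le1/5$, and $\bar P=0.09$ for $u\ge1/5$. Near the center $P<\bar P$. On the curve $P=\bar P(u)$ with $x=5u\le1$, we have
\begin{align*}
\frac d{dt}(\bar P-P)&\ge0.9u\,(0.6-1.74x+1.76x^2-0.495x^3)\\
&\ge0.9u\,(0.6-1.74x+1.265x^2)>0 ,
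\end{align*}
since the last quadratic has negative discriminant. On the part with $u\ge1/5$ we have $\dot P<0$. Hence $P\le\bar P\le0.09$.

Next consider $J=Y(3u+P)/(u+P)$. It decreases with $P$ at fixed $u$, and $J\le3Y$. Equations (\ref{tov}) give
\begin{equation}
\dot J=\frac{VY}{D^2}\,(u^2+6uP+P^2-2P).
\end{equation}
There are three ranges of $u$.
\begin{itemize}
\item For $u\le0.12$, the bound $P\le3u/4$ gives $J\ge\frac{15}7\sqrt{0.76}>\frac95$.
\item For $0.12\le u\le0.225$, we have $J\ge\sqrt{1-2u}\,(3u+0.09)/(u+0.09)$. This function is log-concave. Its end values are $\frac{15}7\sqrt{0.76}$ and $\frac{17}7\sqrt{0.55}$, and both exceed $\frac95$.
\item For $u\ge0.225$, the bracket in $\dot J$ is at least $P^2-0.65P+0.225^2$, which is positive for $P\le0.09$. So $J$ cannot decrease there.
\end{itemize}
It follows that $J\ge9/5$ throughout the core. Therefore $Y_b\ge3/5$, or $u_b\le8/25$.

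\end{document}
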